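\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.4cm]{geometry}

\title{Orbital polarization and magnetization\\ without spectral gap or localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\BB}{{\bf B}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\TR}{{\rm Tr}}
\newcommand{\IM}{\mathop{\rm Im}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\bf Proof.} }
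\newcommand{\qed}{\hfill$\Box$\vspace{.2cm}}

\begin{document}
\maketitle

\begin{abstract}
The formulas of Schulz-Baldes and Teufel for the orbital polarization and magnetization of disordered tight-binding models are extended to gapless and delocalized systems. The polarization formula holds as soon as the time-integrated number of states within distance $\delta$ of the Fermi level is $\Oo(\delta^\alpha)$ with $\alpha>3$, and it can fail for $\alpha=3$. The zero-temperature magnetization formula holds for almost every Fermi level with no spectral hypothesis at all. For finite range hopping it also gives the derivative of the ground state pressure w.r.t.\ the magnetic field, even in metals, and at every Fermi level carrying no atom the deviations from it are bounded by a quarter of the Drude weight. In a mobility gap, St\v{r}eda's formula is shown to need an additional term.
\end{abstract}

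\section{Introduction}

In a crystal, the electronic contributions to the polarization and the magnetization are given by geometric expressions in the Bloch bands \cite{KSV,CTVR,XYFN}. Schulz-Baldes and Teufel \cite{ST} carried both expressions over to disordered media. Each of their two main theorems rests on a hypothesis at the Fermi level, namely an open gap for the polarization and dynamical localization for the magnetization. Here the first hypothesis is replaced by a condition on the density of states with a sharp exponent, and the second is removed for almost every Fermi level.

\vspace{.2cm}

Let us begin with the polarization. A slow deformation $t\in[0,T]\mapsto H(t)$ drives the state according to $\eps\,\partial_t\rho=\imath[\rho,H]$. In the slow time $t$, the transported charge density is
\begin{equation}\label{eq-DP}
\Delta P\;=\;\frac1\eps\int_0^Tdt\;\Tt\bigl(\rho(t)\,\nabla H(t)\bigr)\;,
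\end{equation}
where $\Tt$ is the trace per unit volume and $\nabla H=\imath[H,X]$. Let $P(t)$ be the spectral projection of $H(t)$ up to the Fermi level $\mu(t)$, let $\Nn_t$ be the density of states measure, and set
$$
\nu(\delta)\;=\;\int_0^Tdt\;\Nn_t\bigl([\mu(t)-\delta,\mu(t)+\delta]\bigr)\;.
$$

\noindent{\bf Theorem} (detailed version in Theorem~\ref{theo-polar} and Proposition~\ref{prop-sharp}) {\it Let $H$ be smooth with $\partial_tH$ supported in $(0,T)$, and let $\rho(0)=P(0)$. If $\nu(\delta)=\Oo(\delta^\alpha)$ for some $\alpha>3$, then
\begin{equation}\label{eq-KSV}
\Delta P\;=\;\imath\int_0^Tdt\;\Tt\bigl(P\,[\partial_tP,\nabla P]\bigr)\;+\;\Oo(\eps^r)
\qquad\mbox{for every }r<\tfrac{\alpha-3}2\;.
\end{equation}
For $\alpha=3$ the error need not tend to zero.}

\vspace{.2cm}

An open gap allows every $\alpha$, which gives back the error $\Oo(\eps^N)$ of \cite{ST}. The other rigorous derivations of the King-Smith and Vanderbilt formula that we know of also assume a gap. They treat periodic continuum models \cite{PST}, random continuum models \cite{DP} and interacting fermions \cite{MT}. There are adiabatic theorems without a gap, notably \cite{AE} and the one for localized systems in \cite{DEF}, but the factor $\eps^{-1}$ in \eqref{eq-DP} requires control of the current to order $o(\eps)$. The proof below uses the filter of Hastings and Wen \cite{HW} and a super-adiabatic iteration in the manner of \cite{Nen,BDF}, run with an $\eps$-dependent fictitious gap. The errors caused by the states inside this gap are estimated by their density. A mobility gap with a positive density of states is not covered.

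\vspace{.2cm}

Now let us turn to the magnetization. With $B$ the magnetic field in the $(1,2)$-plane, the pressure and the magnetization are
$$
p(\beta,\mu,B)\;=\;\frac1\beta\,\Tt_B\bigl(\ln(\one+e^{-\beta(H-\mu)})\bigr)\;,\qquad M(\beta,\mu,B)\;=\;\partial_B\,p(\beta,\mu,B)\;.
$$
There are two natural definitions at zero temperature. One can let $\beta\to\infty$ in $M$, or one can differentiate the ground state pressure $p(\infty,\mu,B)=\Tt_B((\mu-H)_+)$. In \cite{ST} the first is computed for $\mu$ in an interval of dynamical localization, and the authors express the belief that this hypothesis is necessary. It is not.

\vspace{.2cm}

\noindent{\bf Theorem} (detailed version in Theorems~\ref{theo-limit}, \ref{theo-Drude} and \ref{theo-metal}) {\it Let $H$ have finite range and let $P_\mu$ be its Fermi projection. For every $B$ and Lebesgue almost every $\mu$,
\begin{equation}\label{eq-main}
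\lim_{\beta\to\infty}M(\beta,\mu,B)\;=\;\partial_B\,p(\infty,\mu,B)\;=\;\frac\imath2\;\Tt_B\bigl(|\mu-H|\,\bigl[[X_1,P_\mu],[X_2,P_\mu]\bigr]\bigr)\;.
\end{equation}
This also holds for every $\mu$ at which the density of states has no atom and the Drude weight vanishes, in particular under the hypothesis of {\rm\cite{ST}}.}

\vspace{.2cm}

Outside the localized regime $[X_j,P_\mu]$ need not be square integrable, but $|\mu-H|^{1/2}[X_j,P_\mu]$ has a natural meaning and is square integrable for every $\mu$, see Section~\ref{sec-finite}. The formula for the limit $\beta\to\infty$ is proved for the whole class of Hamiltonians of \cite{ST}, without the finite range assumption. The second equality in \eqref{eq-main} is the more delicate one. In a metal, the de Haas--van Alphen effect can make $\partial_Bp(\infty,\mu,\cdot)$ oscillate without a limit as $B$ is approached, so one cannot argue by continuity.

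At positive temperature, smoothness of the pressure in $B$ is known for random Schr\"odinger operators \cite{BS,CMT}, and \cite{CMT} takes the zero-temperature limit in a spectral gap. The zero-temperature limit of the susceptibility of periodic metals is studied in \cite{BCS}. A recent derivation of the ground state formula in the Hartree--Fock setting \cite{Par} is restricted to insulators. For Bloch electrons, Resta \cite{Res} observed that magnetization and Drude weight derive from one tensor, and Shinada and Nagaosa \cite{SN} deduced an inequality between them. The bound in Theorem~\ref{theo-Drude}(i) is a version of their inequality for covariant operators. Its use as a bound on the oscillations of $M$ seems to be new. Our starting point, Proposition~\ref{prop-Peano}, is a rewriting of \cite[Theorem~2]{ST} modelled on Koplienko's trace formula \cite{Kop}.

\vspace{.2cm}

Finally, Theorems~4 and 7 of \cite{ST} state that $\partial_\mu M$ and the $B$-derivative of the particle density are given by the Chern number throughout a mobility gap. Section~\ref{sec-Streda} gives a counterexample and the corrected formula. All numbered references to \cite{ST} are to the arXiv version.

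\section{Formalism}

\subsection{The algebra of observables}

The framework is that of \cite[Section~2]{ST}. Let $\Omega$ be a compact space with a continuous action $\tau$ of $\ZM^d$ and an invariant probability measure $\PM$. For a real antisymmetric matrix $\BB$, the C$^*$-algebra $\Aa_\BB$ is the completion of $C_c(\Omega\times\ZM^d,{\rm Mat}(L,\CM))$ with the operations
\begin{equation}\label{eq-product}
AA'(\omega,n)=\sum_{l\in\ZM^d}A(\omega,l)\,A'(\tau^{-l}\omega,n-l)\,e^{\frac\imath2n\cdot\BB l}\;,\qquad A^*(\omega,n)=A(\tau^{-n}\omega,-n)^*\;.
\end{equation}
Its elements act as covariant families of operators on $\ell^2(\ZM^d)\otimes\CM^L$. Those with compact support are said to have finite range. The trace and the derivations are
$$
\Tt(A)=\int\PM(d\omega)\,\TR\,A(\omega,0)\;,\qquad\nabla_jA(\omega,n)=\imath\,n_j\,A(\omega,n)\;.
$$
Thus $\nabla_jA$ acts as $\imath[A,X_j]$, and $\Tt(\nabla_jA)=0$. The domain of $\nabla$ with the graph norm is denoted by $C^1_{\rm s}$. We write $L^p$ for the non-commutative $L^p$-spaces of $\Tt$ and $\|\cdot\|_p$ for their norms, while $\|\cdot\|$ is the operator norm.

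\subsection{Correlation measures}

Let $H=H^*\in C^1_{\rm s}$ have the density of states measure $\Nn$, so that $\Tt(f(H))=\int\Nn(dE)f(E)$. Left and right multiplication by $H$ are commuting self-adjoint operators on $L^2$, with spectral variables $E$ and $E'$. The result of applying a Borel function $g(E,E')$ of this pair to $A$ is denoted by $g\star A$. For instance, if $f$ is smooth and $f^{[1]}(E,E')=\frac{f(E)-f(E')}{E-E'}$, then $\nabla_jf(H)=f^{[1]}\star\nabla_jH$, and likewise for time derivatives.

For $A,A'\in L^\infty$, the associated spectral measure is characterized by
$$
\int m_{A,A'}(dE,dE')\,f(E)\,g(E')\;=\;\Tt\bigl(f(H)\,A\,g(H)\,A'^*\bigr)\;.
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-marginal}
\mbox{both marginals of }|m_{A,A'}|\mbox{ are bounded by }\|A\|\,\|A'\|\,\Nn\;.
\end{equation}
With $v_j=\nabla_jH$, the current-current correlation measures are $m_{i,j}=m_{v_i,v_j}$. Set
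$$
m\;=\;m_{1,1}+m_{2,2}\;,\qquad\sigma\;=\;\IM\,m_{1,2}\;.
$$
Exchanging $E$ and $E'$ turns $m_{i,j}$ into its complex conjugate. Hence $m$ is symmetric and $\sigma$ is antisymmetric, and positivity of the matrix $(m_{i,j})$ gives $|\sigma|\leq\frac12m$. Dynamical localization in an open interval $\Delta$, in the sense of \cite{BES,ST}, implies
\begin{equation}\label{eq-loc}
\int_{\Delta\times\RM}\frac{m(dE,dE')}{(E-E')^2}\;<\;\infty\;.
\end{equation}
We write $\chi_\mu$ for the indicator function of $(-\infty,\mu]$ and $P_\mu=\chi_\mu(H)$. By convention, $\chi_\mu^{[1]}$ vanishes on the diagonal.

\subsection{The derivative w.r.t.\ the magnetic field}

For the magnetization, let $d\geq2$ and $B=B_{1,2}$, the other components of $\BB$ being fixed. Relabelling the axes gives the other components of $M$. A Hamiltonian of finite range is always understood to be one function $H(\omega,n)$ used for all $B$. We call $H$ {\it admissible} if it is a limit of such Hamiltonians in $C^1_{\rm s}$, uniformly in $B$. By Fej\'er's theorem, this includes the Hamiltonians of \cite{ST}, which are continuously differentiable with vanishing Ito derivative.

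For $G=(H-z)^{-1}$, differentiation of \eqref{eq-product} gives \cite[Lemma~2(ii),(vi)]{ST}
\begin{equation}\label{eq-Ito}
\partial_B\,\Tt_B(G)\;=\;\frac\imath2\;\Tt_B\bigl(G^2v_1Gv_2-Gv_1G^2v_2\bigr)\;.
\end{equation}
This passes from finite range to admissible $H$, because both $\Tt_B(G)$ and the r.h.s.\ converge uniformly in $B$. The moments of $\Nn$ and $m_{i,j}$ are continuous in $B$, so these measures are weakly continuous in $B$.

\section{Orbital polarization}

In this section $\BB$ is fixed, $\nabla$ denotes any one of the $\nabla_j$, and a dot denotes $\partial_t$.

\begin{theo}\label{theo-polar}
Let $H\in C^\infty([0,T],C^1_{\rm s})$ be self-adjoint and let $\mu\in C^1([0,T])$. Suppose that

\noindent{\rm(i)} either all time derivatives of $H$ vanish at $0$ and $T$, and $\rho(0)=P(0)$,

\noindent{\rm(ii)} or $H$ extends to a smooth $T$-periodic path, $\mu(T)=\mu(0)$, and $\rho(0)=U(0)P(0)U(0)^*$ with the unitary $U(0)=\one+o(1)$ chosen in the proof.

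\noindent If $\nu(\delta)=\Oo(\delta^\alpha)$ with $\alpha>3$, then $\dot P$ and $\nabla P$ exist as weak derivatives in $L^2([0,T],L^2)$, and \eqref{eq-KSV} holds.
\end{theo}

Here are two gapless examples. In a three-dimensional crystal whose gap closes conically at finitely many points $(t,k)$, one has $\alpha=4$. Next let $H(t)=H_0(t)+V_\omega$, where $H_0(t)$ is translation invariant with $\min\sigma(|H_0(t)|)=g>0$, and $V_\omega$ is an i.i.d.\ potential with a smooth density whose support is $[-g,g]$. Then $\mu=0$ lies in the spectrum at all times. Setting the potential to zero wherever $|V_\omega|>g-2\delta$ opens the gap $(-2\delta,2\delta)$. Therefore $\Nn_t([-\delta,\delta])\leq L\,\PM(|V_{\omega,0}|>g-2\delta)$, and the error in \eqref{eq-KSV} is smaller than any power of $\eps$.

\vspace{.2cm}

The proof uses two filters of width $\delta\in(0,1]$. Fix a real, even, smooth function $\theta(x)=\int du\,\hat\theta(u)e^{\imath ux}$ supported in $[-1,1]$ with $\theta(0)=1$, and set at each time
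\begin{equation}\label{eq-filters}
\Dd Z=\int du\;\hat\theta(u)\,e^{\imath uH/\delta}Ze^{-\imath uH/\delta}\;,\qquad
\Jj Z=\int du\;\hat\theta(u)\int_0^{u/\delta}dw\;e^{\imath wH}Ze^{-\imath wH}\;.
\end{equation}
Both maps preserve self-adjointness. With $x=E-E'$,
$$
\Dd Z=\theta(x/\delta)\star Z\;,\qquad\Jj Z=\imath\,\frac{1-\theta(x/\delta)}x\star Z\;,\qquad\imath[H,\Jj Z]=\Dd Z-Z\;.
$$
The operator $A=-\Jj\dot H$ takes the place of Kato's generator.

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-polar}. Let $N\in\NM$ and $\kappa=\eps/\delta^2\leq1$. Constants will not depend on $\eps$ or $\delta$. Theorem~\ref{theo-frame} in the appendix provides unitaries $U(t)$ with
$$
\widetilde H\;:=\;U^*HU-\imath\eps\,U^*\dot U\;=\;H+\eps A+V+R\;,
$$
where $V$ is in the range of $\Dd$ and
$$
\|V\|\leq C\eps/\delta\;,\qquad\|R\|\leq C\delta\kappa^{N+1}\;,\qquad\|U-\one\|+\delta\|\nabla U\|\leq C\kappa\;.
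$$
The state $\widetilde\rho=U^*\rho U$ solves $\eps\,\partial_t\widetilde\rho+\imath[\widetilde H,\widetilde\rho]=0$ with $\widetilde\rho(0)=P(0)$.

\vspace{.1cm}

\noindent{\it Step 1: an almost invariant state.} Let $\varphi$ be smooth with values in $[0,1]$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Put $f=\varphi((H-\mu)/\delta)$ and use the same letter for the scalar function. Since the Fourier transform of $\varphi'$ is integrable, $\|\dot f\|+\|\nabla f\|\leq C/\delta$. Let $I=[\mu-\delta,\mu+\delta]$, $n(t)=\Nn_t(I)$ and $\Pi=\one-\chi_I(H)$. Writing $Z=(\one-\Pi)Z+\Pi Z(\one-\Pi)+\Pi Z\Pi$ shows
\begin{equation}\label{eq-rank}
\|Z-\Pi Z\Pi\|_1\;\leq\;2\,n(t)\,\|Z\|\;.
\end{equation}
If $E,E'\notin I$ and $|E-E'|\leq\delta$, then $f^{[1]}(E,E')=0$. Consequently
\begin{equation}\label{eq-vanish}
\Pi\,(\Dd\dot f)\,\Pi=0\;,\qquad\Pi\,[V,f]\,\Pi=0\;,\qquad\Tt(\Pi V\Pi\,\nabla f)=0\;.
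\end{equation}
Moreover, $\dot f=f^{[1]}\star(\dot H-\dot\mu)$ gives $\dot f+\imath[A,f]=\Dd\dot f$. Hence
$$
\Rr\;:=\;\eps\dot f+\imath[\widetilde H,f]\;=\;\eps\,\Dd\dot f+\imath[V,f]+\imath[R,f]\;,
$$
and by \eqref{eq-rank} and \eqref{eq-vanish},
$$
\frac1\eps\int_0^Tdt\;\|\Rr\|_1\;\leq\;C\,\eta\;,\qquad\mbox{where}\quad\eta=\frac{\nu(2\delta)}\delta+\frac{\kappa^{N+1}}\eps\;.
$$
For $t\leq c\delta$, the operators $H(t)-\mu(t)$ and $H(0)-\mu(0)$ differ in norm by less than $\delta$. The min-max principle for their absolute values then gives $n(0)\leq\Nn_t([\mu(t)-2\delta,\mu(t)+2\delta])$. Averaging over these $t$ yields $\|P(0)-f(0)\|_1\leq n(0)\leq C\nu(2\delta)/\delta$. Unitary evolutions preserve $\|\cdot\|_1$, so DuHamel's formula shows $\|\widetilde\rho(t)-f(t)\|_1\leq C\eta$. Therefore
$$
\Delta P\;=\;\frac1\eps\int_0^Tdt\;\Tt\bigl(f\,U^*(\nabla H)U\bigr)\;+\;\Oo(\eta/\eps)\;.
$$

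\noindent{\it Step 2: the current.} With $\Theta=U^*\nabla U$, differentiating the definition of $\widetilde H$ gives
$\nabla\widetilde H=U^*(\nabla H)U+[\widetilde H,\Theta]-\imath\eps\dot\Theta$. Thus
$$
\Tt\bigl(f\,U^*(\nabla H)U\bigr)\;=\;\Tt(f\,\nabla\widetilde H)\;-\;\imath\,\Tt(\Rr\,\Theta)\;+\;\imath\eps\,\partial_t\Tt(f\,\Theta)\;.
$$
The last term integrates to zero, since $\Theta$ vanishes at both ends in case (i) and $f\Theta$ takes the same value at both ends in case (ii). The second term contributes $\Oo(\eta/\eps)$ to $\Delta P$, because $\|\Theta\|\leq C/\delta\leq C/\eps$. In the first term, $\Tt(f\nabla H)=0$, as this is the trace of the derivative of a function of $H$. Partial integration leaves $-\Tt((\eps A+V+R)\nabla f)$. By \eqref{eq-rank} and \eqref{eq-vanish},
$$
|\Tt(V\nabla f)|\leq C\,n(t)\,\eps/\delta^2\;,\qquad|\Tt(R\nabla f)|\leq C\kappa^{N+1}\;.
$$
Together,
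\begin{equation}\label{eq-finite}
\Delta P\;=\;-\int_0^Tdt\;\Tt(A\,\nabla f)\;+\;\Oo\Bigl(\frac{\nu(2\delta)}{\eps\,\delta}+\frac{\kappa^{N+1}}{\eps^2}\Bigr)\;.
\end{equation}
No assumption on $\nu$ has been used so far.

\vspace{.1cm}

\noindent{\it Step 3: removing the filter.} A dyadic decomposition and the hypothesis give
\begin{equation}\label{eq-dyadic}
\int_0^Tdt\int_I\frac{\Nn_t(dE)}{(E-\mu)^2}\;\leq\;C\delta^{\alpha-2}\;.
\end{equation}
The functions $f^{[1]}$ and $\chi_\mu^{[1]}$ agree unless $E$ or $E'$ lies in $I$. They satisfy $|f^{[1]}|\leq C/\delta$ and $|\chi_\mu^{[1]}|\leq\min(|E-\mu|^{-1},|E'-\mu|^{-1})$. By \eqref{eq-marginal} and \eqref{eq-dyadic}, $f$, $\dot f$ and $\nabla f$ therefore converge in $L^2([0,T],L^2)$ as $\delta\to0$. Their limits are $P$, $\dot P=\chi_\mu^{[1]}\star\dot H$ and $\nabla P=\chi_\mu^{[1]}\star\nabla H$. Now
\begin{align*}
-\Tt(A\nabla f)&=\imath\int m_{\dot H,\nabla H}(dE,dE')\;f^{[1]}(E,E')\,\frac{1-\theta((E-E')/\delta)}{E-E'}\;,\\
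\imath\,\Tt(P[\dot P,\nabla P])&=\imath\int m_{\dot H,\nabla H}(dE,dE')\;\frac{\chi_\mu(E)-\chi_\mu(E')}{(E-E')^2}\;.
\end{align*}
The two integrands again agree unless $E$ or $E'$ lies in $I$, and the first is $\Oo(\delta^{-2})$. So the time integrals differ by $\Oo(\delta^{\alpha-2})$.

Finally choose $\delta=\eps^{\frac12-\gamma}$, so that $\kappa=\eps^{2\gamma}$. The total error is $\Oo(\eps^{\frac{\alpha-3}2-\gamma(\alpha-1)}+\eps^{2\gamma(N+1)-2})$. Taking $\gamma>0$ small and then $N$ large concludes the proof.
\qed

\begin{proposi}\label{prop-sharp}
There is a path as in Theorem~\ref{theo-polar}{\rm(i)} with $\nu(\delta)=\Oo(\delta^3)$ for which $\Delta P$ does not converge to the integral in \eqref{eq-KSV}.
\end{proposi}

\proof Take $d=L=2$, $\BB=0$, $\mu=0$ and no disorder, so that $\nabla_j=\partial_{k_j}$ in the Bloch representation. For $t\in[0,1]$, let $H=\sum_{j=1}^3h_j\sigma_j$ with the Pauli matrices $\sigma_j$ and
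$$
h(t,k)\;=\;\bigl(\sin k_1,\;\sin k_2,\;q(t)+2-\cos k_1-\cos k_2\bigr)\;.
$$
Here $q$ is smooth and non-decreasing, equal to $-1$ near $0$, to $t-\frac12$ near $\frac12$, and to $1$ near $1$. For $t\in[1,2]$ continue in two ways,
$$
H_\pm(t,k)\;=\;(1\pm\lambda(t)\sin k_1)\,H(1,k)\;,
$$
with a nonzero $\lambda\in C_c^\infty((1,2))$, $0\leq\lambda\leq\frac12$. With $r=|t-\frac12|+|k|$ one has $|h|\geq cr$, so $\nu(\delta)=\Oo(\delta^3)$. Both paths have the same Fermi projections. It is thus enough to show that their values of $\Delta P$ in direction $1$ stay apart.

On $[0,1]$ let $Z=\imath[H,\dot P]/(4|h|^2)$. Then $\|Z\|\leq Cr^{-2}$, $\|\dot Z\|\leq Cr^{-3}$, and $P+\eps Z$ solves the Liouville equation up to the term $\eps^2\dot Z$. So over any time interval, $\|\rho-P\|$ and $\|\rho-(\one-P)\|$ increase by at most $C\eps\max r^{-2}$. In particular, the excitation probability
$$
n(k)\;=\;\TR\bigl(\rho(1,k)(\one-P(1,k))\bigr)\;=\;\|\rho(1,k)-P(1,k)\|^2
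$$
is at most $C\eps^2|k|^{-4}$.

Next fix a large $a$, and let $|k|\leq\sqrt\eps/a^2$ and $t_\pm=\frac12\pm a\sqrt\eps$. Before $t_-$ and after $t_+$, the above increase is $\Oo(a^{-2})$. With $p=\frac12(\one+\sigma_3)$ one has $\|[H,p]\|\leq C|k|$, so $\|\rho-p\|$ increases by $\Oo(a^{-1})$ between $t_-$ and $t_+$. For small $\eps$, both $P(t_-)$ and $\one-P(t_+)$ equal $p+\Oo(a^{-3})$. Hence $n(k)\geq\frac12$ for these $k$.

On $[1,2]$, the projection $P$ and the quantity $\|\rho-P\|=\sqrt n$ are constant. Write $H_\pm=e_\pm(\one-2P)$ and $Y=[P,\partial_{k_1}P]$. Then $\partial_{k_1}H_\pm=(\partial_{k_1}e_\pm)(\one-2P)+[H_\pm,Y]$, and so
$$
\TR(\rho\,\partial_{k_1}H_\pm)\;=\;(2n-1)\,\partial_{k_1}e_\pm\;-\;\imath\eps\,\partial_t\TR((\rho-P)Y)\;.
$$
The last term contributes $\Oo(\int dk\sqrt n)=o(1)$ to $\Delta P$. The two values of $\Delta P$ therefore differ by
$$
\frac4\eps\int dt\,\lambda(t)\int\frac{d^2k}{(2\pi)^2}\;n(k)\,\partial_{k_1}\bigl(|h(1,k)|\sin k_1\bigr)\;+\;o(1)\;.
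$$
The derivative is at least $\frac12$ in a neighborhood of $k=0$. There $\int dk\,n\geq c\eps$, while $n=\Oo(\eps^2)$ elsewhere. So the difference is bounded away from zero.
\qed

\section{Magnetization at finite temperature}\label{sec-finite}

From now on $H$ is admissible, and the dependence on $B$ is displayed only where needed. Let $S_\mu=\{(E,E'):E\leq\mu<E'\}$ and define
\begin{equation}\label{eq-sM}
s(\mu)=\int_{S_\mu}\frac{m(dE,dE')}{E'-E}\;,\qquad\Mm(\mu)=\int_{S_\mu}\sigma(dE,dE')\,\frac{2\mu-E-E'}{(E'-E)^2}\;,
\end{equation}
the latter whenever $s(\mu)<\infty$. On $S_\mu$ one has $|2\mu-E-E'|\leq E'-E$. Together with Tonelli's theorem this gives
\begin{equation}\label{eq-L1}
|\Mm|\;\leq\;\tfrac12\,s\;,\qquad\int d\mu\;s(\mu)\;=\;m(\{E<E'\})\;<\;\infty\;.
\end{equation}

The number $\Mm(\mu)$ is the r.h.s.\ of \eqref{eq-main} in the following sense. Set
$$
Y_j\;=\;\bigl(|E-\mu|^{1/2}\chi_\mu^{[1]}\bigr)\star v_j\;.
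$$
The symmetries of $m$ and $\sigma$ give $\|Y_1\|_2^2+\|Y_2\|_2^2=s(\mu)$ and
$$
\Mm(\mu)\;=\;-\frac\imath2\,\Tt\bigl(Y_1Y_2^*-Y_2Y_1^*\bigr)\;.
$$
If $\nabla P_\mu\in L^2$, as in the localized regime, then differentiating $[H,P_\mu]=0$ and $P_\mu^2=P_\mu$ shows $\nabla_jP_\mu=\chi_\mu^{[1]}\star v_j$. Thus $Y_j=|H-\mu|^{1/2}\nabla_jP_\mu$, and $\Mm(\mu)$ is literally the expression in \eqref{eq-main}. In general, $Y_j$ is the definition of this product.

\begin{proposi}\label{prop-Peano}
For $F$ holomorphic near $\RM$, one has $\partial_B\Tt_B(F(H))=\int d\lambda\,F''(\lambda)\,\Mm(\lambda)$. In particular,
\begin{equation}\label{eq-conv}
M(\beta,\mu)\;=\;\int d\lambda\;\frac\beta{4\cosh^2(\beta(\lambda-\mu)/2)}\;\Mm(\lambda)\;.
\end{equation}
\end{proposi}

\proof The second divided difference of $E\mapsto(E-z)^{-1}$ at $(E,E,E')$ is $(E-z)^{-2}(E'-z)^{-1}$. By \eqref{eq-Ito} and Cauchy's formula, $\partial_B\Tt_B(F(H))=\frac\imath2\int m_{1,2}\,g$ with the antisymmetric function $g=F[E,E,E']-F[E,E',E']$. This equals $-\int_{E<E'}\sigma\,g$. For $E<E'$, Taylor's formula gives
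$$
g(E,E')\;=\;\int_E^{E'}d\lambda\;F''(\lambda)\,\frac{E+E'-2\lambda}{(E'-E)^2}\;.
$$
By \eqref{eq-L1} the integrals can be exchanged.
\qed

For $H$ of finite range, let $\nabla^2=\nabla_1^2+\nabla_2^2$ and introduce
$$
K(\mu)\;=\;\Tt(P_\mu\nabla^2H)\;,\qquad D(\mu)\;=\;K(\mu)-2\,s(\mu)\;.
$$
Thus $D$ is the part of the f-sum rule not accounted for by transitions at nonzero frequency. This is Kohn's Drude weight \cite{Koh}, summed over the two directions.

\begin{proposi}\label{prop-sumrule}
Let $H$ have finite range. Then $D(\mu)\geq0$ for every $\mu$, and $D(E)\,dE$ is the restriction of $m$ to the diagonal.
\end{proposi}

\proof Let $\phi\in C_c^\infty(\RM)$ and $f(E)=\int_E^\infty\phi$. Then $-f^{[1]}$ is the mean of $\phi$ between $E$ and $E'$. By partial integration,
$$
\int d\lambda\;\phi\,K\;=\;\Tt(f(H)\nabla^2H)\;=\;-\int m\,f^{[1]}\;=\;2\int d\lambda\;\phi\,s\;+\int_{E=E'}m(dE,dE')\,\phi(E)\;.
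$$
This proves the second claim, and hence $2s\leq K$ almost everywhere. Both $K(\lambda)$ and the indicator function of $S_\lambda$ are right continuous in $\lambda$. Fatou's lemma therefore extends the inequality to every $\mu$.
\qed

\section{Magnetization at zero temperature}

Let us call $\mu$ {\it regular} if $\Nn(\{\mu\})=0$, $s(\mu)<\infty$ and
$$
\lim_{y\downarrow0}\;\frac1{2y}\int_{\mu-y}^{\mu+y}d\lambda\;|s(\lambda)-s(\mu)|\;=\;0\;,
$$
that is, $\mu$ is a Lebesgue point of $s$. We use the following standard fact \cite[Theorem~I.1.25]{SW}. If $\phi\geq0$ is even, decreasing on $\RM_+$ and of integral one, then $\int d\lambda\,y^{-1}\phi((\lambda-\mu)/y)\,g(\lambda)\to g(\mu)$ as $y\downarrow0$ at every Lebesgue point $\mu$ of $g\in L^1(\RM)$.

For $r>0$, define $s_r$ and $\Mm_r$ by inserting in \eqref{eq-sM} a factor $\gamma((E'-E)/r)$. Here $\gamma$ is continuous and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then
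\begin{equation}\label{eq-cut}
s_r\uparrow s\quad\mbox{as }r\downarrow0\;,\qquad|\Mm-\Mm_r|\;\leq\;\tfrac12\,(s-s_r)\;.
\end{equation}

\begin{lemma}\label{lem-cont}
If $\Nn_B(\{\mu\})=0$, then $s_r$ and $\Mm_r$ are jointly continuous in the Fermi level and the field at $(\mu,B)$. For finite range $H$ the same holds for $K$.
\end{lemma}

\proof The integrands defining $s_r(\lambda,B')$ and $\Mm_r(\lambda,B')$ are bounded by $1/r$, and are discontinuous only where $E=\lambda$ or $E'=\lambda$. Let $|\lambda-\mu|<\eta$. Multiply the integrands by a continuous cutoff which vanishes if $E$ or $E'$ is within $\eta$ of $\mu$, and equals one if neither is within $2\eta$. By weak continuity of the measures, the resulting integrals are continuous in $(\lambda,B')$. By \eqref{eq-marginal}, the error is at most $C_r\,\Nn_{B'}([\mu-2\eta,\mu+2\eta])$. Its upper limit as $B'\to B$ is at most $C_r\,\Nn_B([\mu-2\eta,\mu+2\eta])$, which vanishes as $\eta\to0$. The same argument applies to the measure $\Tt(\chi_{dE}(H)\nabla^2H)$ which defines $K$.
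\qed

\begin{theo}\label{theo-limit}
Let $H$ be admissible. Then $\lim_{\beta\to\infty}M(\beta,\mu)=\Mm(\mu)$ for every regular $\mu$. Almost every $\mu$ is regular, and so is every $\mu$ with
\begin{equation}\label{eq-crit}
\Nn(\{\mu\})=0\qquad\mbox{and}\qquad\int\frac{m(dE,dE')}{|E-\mu|+|E'-\mu|}\;<\;\infty\;.
\end{equation}
If $H$ has finite range, then \eqref{eq-crit} also implies $D(\mu)=0$.
\end{theo}

\proof Let $\mu$ be regular. By Lemma~\ref{lem-cont}, it is a Lebesgue point of $s-s_r$. By \eqref{eq-cut},
\begin{equation}\label{eq-three}
|\Mm(\lambda)-\Mm(\mu)|\;\leq\;|\Mm_r(\lambda)-\Mm_r(\mu)|+\tfrac12(s-s_r)(\lambda)+\tfrac12(s-s_r)(\mu)\;.
\end{equation}
The mean of the r.h.s.\ over $I_y=[\mu-y,\mu+y]$ tends to $(s-s_r)(\mu)$ as $y\to0$, and this tends to zero as $r\to0$. So $\mu$ is a Lebesgue point of $\Mm$, and \eqref{eq-conv} gives the limit. Almost every $\mu$ is regular by \eqref{eq-L1} and Lebesgue's differentiation theorem.

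Now assume \eqref{eq-crit} and put $w=|E-\mu|+|E'-\mu|$. On $S_\mu$ one has $w=E'-E$, so $s(\mu)<\infty$. The mean of $|s-s(\mu)|$ over $I_y$ is at most
$$
\int_{E<E'}\frac{m(dE,dE')}{E'-E}\;\frac1{2y}\int_{I_y}d\lambda\;|\chi_{S_\lambda}-\chi_{S_\mu}|(E,E')\;.
$$
If $[E,E']$ meets $I_y$, then $w\leq E'-E+2y$. Hence the integrand w.r.t.\ $m$ is bounded by $3/w$. It tends to zero unless $E$ or $E'$ equals $\mu$, which is an $m$-null set by \eqref{eq-marginal}. Dominated convergence shows that $\mu$ is regular.

For finite range, $K$ is continuous at $\mu$, so the mean of $D$ over $I_y$ tends to $D(\mu)$. By Proposition~\ref{prop-sumrule}, this mean is at most $\int_{I_y\times I_y}m/w$, which tends to zero.
\qed

Since $w\geq|E-E'|$, the integral in \eqref{eq-crit} is finite under \eqref{eq-loc} if $\mu\in\Delta$. Thus Theorem~\ref{theo-limit} contains \cite[Theorem~3]{ST}. Condition \eqref{eq-crit} also holds if $m$ has a bounded density near $(\mu,\mu)$, as is expected in a diffusive metal. By \eqref{eq-marginal}, it holds as well if $\int\Nn(dE)|E-\mu|^{-1}<\infty$, as at a Dirac or Weyl point.

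The next result applies whether or not $\mu$ is regular, and it allows the field to vary.

\begin{theo}\label{theo-Drude}
Let $H$ have finite range.

\noindent{\rm(i)} For all $\mu$ and $B$, one has $|\Mm|\leq\frac14(K-D)\leq\frac L4\|\nabla^2H\|$. The pressure is Lipschitz continuous in $B$, uniformly in $\mu$ and in $\beta\in(0,\infty]$.

\noindent{\rm(ii)} If $\Nn_B(\{\mu\})=0$, then
\begin{align*}
\limsup_{(\beta,\mu',B')\to(\infty,\mu,B)}\;\bigl|M(\beta,\mu',B')-\Mm(\mu,B)\bigr|&\;\leq\;\tfrac14\,D(\mu,B)\;,\\
\limsup_{b\to0}\;\Bigl|\frac{p(\infty,\mu,B+b)-p(\infty,\mu,B)}b-\Mm(\mu,B)\Bigr|&\;\leq\;\tfrac14\,D(\mu,B)\;.
\end{align*}
In particular, \eqref{eq-main} holds if moreover $D(\mu,B)=0$.
\end{theo}

\proof The bound in (i) follows from \eqref{eq-L1} and Proposition~\ref{prop-sumrule}. By \eqref{eq-conv}, $M$ is uniformly bounded as well. As $p(\beta,\cdot,\cdot)\to p(\infty,\cdot,\cdot)$ uniformly, Lipschitz continuity follows.

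For (ii), use \eqref{eq-three} with $\lambda$ replaced by $(\lambda,B')$, and bound $s(\lambda,B')$ by $\frac12K(\lambda,B')$. By Lemma~\ref{lem-cont},
$$
\limsup_{(\lambda,B')\to(\mu,B)}|\Mm(\lambda,B')-\Mm(\mu,B)|\;\leq\;\tfrac12\bigl(\tfrac12K-s_r\bigr)(\mu,B)+\tfrac12(s-s_r)(\mu,B)\;.
$$
As $r\to0$, the r.h.s.\ tends to $\frac14D(\mu,B)$. Since $\Mm$ is bounded, \eqref{eq-conv} gives the first inequality. The second follows because the difference quotient equals $\lim_{\beta\to\infty}b^{-1}\int_0^bdb'\,M(\beta,\mu,B+b')$.
\qed

\noindent{\bf Remark} The first bound limits the amplitude of de Haas--van Alphen oscillations. For comparison, the continuum Landau Hamiltonian, which is not in the present class, has $p(\infty,\mu,B)=\frac B{2\pi}\sum_{l\geq0}(\mu-B(l+\frac12))_+$. As $B\downarrow0$, its derivative oscillates between $\pm\frac\mu{4\pi}$. The free electron gas has $D=\frac\mu\pi$, so the amplitude is exactly $\frac14D$.
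\hfill$\diamond$

\section{Derivative of the ground state pressure in metals}

When $D(\mu)>0$, the second bound of Theorem~\ref{theo-Drude}(ii) does not give differentiability. The following result does.

\begin{theo}\label{theo-metal}
Let $H$ have finite range. Suppose that, at the field $B$, the level $\mu$ is regular and $\Nn([\mu-y,\mu+y])\leq Cy$ for all $y>0$. Then $p(\infty,\mu,\cdot)$ is differentiable at $B$ with derivative $\Mm(\mu,B)$. For every $B$, the hypothesis holds for almost every $\mu$.
\end{theo}

The last statement follows from Theorem~\ref{theo-limit} and the almost everywhere differentiability of monotone functions. For a periodic operator, the hypothesis holds whenever all bands are non-degenerate and have nonzero gradient on the Fermi surface. Indeed, $s=s_r$ near $\mu$ for small $r$ in that case.

In the rest of this section the hypothesis is in force and operators are taken at the field $B$. Unless stated otherwise, $G=(H-\mu-\imath y)^{-1}$. The bound on $\Nn$ gives
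\begin{equation}\label{eq-G2}
\|G\|_2^2\;\leq\;C/y\;.
\end{equation}
A trace containing $l+1\geq2$ resolvents and otherwise bounded factors is therefore $\Oo(y^{-l})$. The first lemma improves on this for products of velocities.

\begin{lemma}\label{lem-words}
For $l\geq1$ and $j_1,\ldots,j_l\in\{1,2\}$, one has $\Tt(Gv_{j_1}G\cdots v_{j_l}G)=o(y^{-l})$ as $y\downarrow0$.
\end{lemma}

\proof For $l=1$ the trace is $-\Tt(\nabla_{j_1}G)=0$, so let $l\geq2$. Set
$$
a_j(t)\;=\;\frac1t\int_0^tdu\;e^{\imath uH}v_je^{-\imath uH}\;=\;\frac\imath t\,e^{\imath tH}\,\nabla_je^{-\imath tH}\;.
$$
As $t\to\infty$, $a_j(t)$ converges in $L^2$ to $\bar v_j=\chi_{\{E=E'\}}\star v_j$. This limit commutes with $H$ and satisfies $\|\bar v_j\|\leq\|v_j\|$. The second expression for $a_j$ gives $[a_1,a_2]=-\frac\imath t(\nabla_1a_2-\nabla_2a_1)$. For $Z$ of finite range, partial integration then shows $\Tt(Z[a_1,a_2])=\Oo(1/t)$. Hence $[\bar v_1,\bar v_2]=0$.

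Next,
$$
y^3\sum_{j=1,2}\|G(v_j-\bar v_j)G\|_2^2\;=\;\int_{E\neq E'}\frac{y^3\;m(dE,dE')}{((E-\mu)^2+y^2)((E'-\mu)^2+y^2)}\;.
$$
The integrand is at most $y/((\lambda-\mu)^2+y^2)$ for every $\lambda$ between $E$ and $E'$. So the pairs with $|E-E'|>r$ contribute $\Oo(y/r^2)$. Averaging over $\lambda$, the remaining pairs contribute at most
$$
2\int d\lambda\;\frac{y\,(s-s_r)(\lambda)}{(\lambda-\mu)^2+y^2}\;\longrightarrow\;2\pi\,(s-s_r)(\mu)\qquad\mbox{as }y\downarrow0\;.
$$
Letting $r\to0$ shows $\|G(v_j-\bar v_j)G\|_2=o(y^{-3/2})$. Now replace the $v_j$ by $\bar v_j$ one at a time. By \eqref{eq-G2}, each replacement costs $o(y^{-3/2})\,y^{-(l-2)}\|G\|_2=o(y^{-l})$. Therefore
\begin{equation}\label{eq-replace}
\Tt(Gv_{j_1}G\cdots v_{j_l}G)\;=\;\Tt(G^{l+1}\bar v_{j_1}\cdots\bar v_{j_l})\;+\;o(y^{-l})\;.
\end{equation}
Finally, for $\xi\in\RM^2$,
$$
0\;=\;\Tt\bigl((\xi\cdot\nabla)^lG\bigr)\;=\;(-1)^l\,l!\;\Tt\bigl(G\,(\xi\cdot v\,G)^l\bigr)\;+\;\Oo(y^{1-l})\;,
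$$
because the terms with higher derivatives of $H$ contain between $2$ and $l$ resolvents. Thus $y^l\,\Tt(G^{l+1}(\xi\cdot\bar v)^l)\to0$ for every $\xi$, and so each coefficient of this polynomial in $\xi$ tends to zero. Since $\bar v_1$ and $\bar v_2$ commute, the coefficients are positive multiples of $y^l$ times the traces on the r.h.s.\ of \eqref{eq-replace}.
\qed

For a function $F$ and $0<|b|\leq1$, write
$$
\Delta_b(F)=\Tt_{B+b}(F(H))-\Tt_B(F(H))\;,\qquad\Lambda(F)=\partial_B\Tt_B(F(H))\;,\qquad\delta=\sqrt{|b|}\;,
$$
and let $g_z(E)=(E-z)^{-1}$.

\begin{lemma}\label{lem-scales}
{\rm(i)} For $0<y\leq1$, one has $|\Delta_b(g_{\mu+\imath y})-b\,\Lambda(g_{\mu+\imath y})|\leq C\,b^2y^{-4}$.

\noindent{\rm(ii)} For $\IM\zeta>0$, one has $\Phi_b(\zeta):=\Delta_b(g_{\mu+\delta\zeta})\to0$ as $b\to0$.
\end{lemma}

\proof The additional field is represented by a harmonic oscillator, a device going back to the semiclassical analysis of Harper's model, see \cite{Bel}. Fix the sign of $b$. Let $\pi_1,\pi_2$ be canonical operators on $L^2(\RM)$ with $[\pi_1,\pi_2]=\imath\,{\rm sgn}(b)$, and let $\psi$ be the normalized ground state of $\pi_1^2+\pi_2^2$. For $n\in\ZM^d$ put $n\cdot\pi=n_1\pi_1+n_2\pi_2$ and $W_n=e^{\imath\delta\,n\cdot\pi}$. Then
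$$
W_nW_{n'}\;=\;e^{-\frac\imath2b\,(n_1n'_2-n_2n'_1)}\,W_{n+n'}\;,
$$
and this is the phase by which the product \eqref{eq-product} changes when $B$ is replaced by $B+b$. Write $H$ as the finite sum $\sum_nH_n$ with $H_n$ supported at $n$, and set
$$
\widehat H=\sum_nH_n\otimes W_n\;,\qquad V=\widehat H-H\otimes\one\;,\qquad\widehat\Tt=\Tt_B\otimes\langle\psi|\cdot|\psi\rangle\;.
$$
A product of $H_n$'s has nonzero trace only if its indices add up to zero, and then the corresponding product of $W_n$'s is a scalar. Hence $\widehat\Tt(\widehat H^k)=\Tt_{B+b}(H^k)$ for all $k$. The bounded self-adjoint operator $\widehat H$ thus has the distribution $\Nn_{B+b}$ w.r.t.\ $\widehat\Tt$. With $G=(H-z)^{-1}$ and $y=\IM z>0$, the resolvent identity gives for every $k\geq1$
\begin{equation}\label{eq-expand}
\Delta_b(g_z)\;=\;\sum_{l=1}^{2k-1}(-1)^l\,\widehat\Tt\bigl(G(VG)^l\bigr)\;+\;\widehat\Tt\bigl((GV)^k(\widehat H-z)^{-1}(VG)^k\bigr)\;.
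\end{equation}
The terms of the sum are
\begin{equation}\label{eq-term}
\widehat\Tt\bigl(G(VG)^l\bigr)=\sum_{n^1,\ldots,n^l}\Tt_B(GH_{n^1}G\cdots H_{n^l}G)\;\langle\psi|(W_{n^1}-\one)\cdots(W_{n^l}-\one)|\psi\rangle\;.
\end{equation}
By the Cauchy--Schwarz inequality for the positive functional $\widehat\Tt$, the remainder is bounded by
\begin{equation}\label{eq-rem}
C^k\,y^{1-2k}\,\|G\|_2^2\;w_k(\delta)^2\;,\qquad w_k(\delta)=\max_{n^1,\ldots,n^k}\|(W_{n^1}-\one)\cdots(W_{n^k}-\one)\psi\|\;.
\end{equation}
Here the indices run over the range of $H$, and $C$ does not depend on $k$. The vectors in \eqref{eq-rem} are smooth in $\delta$, with leading term $(\imath\delta)^k(n^1\cdot\pi)\cdots(n^k\cdot\pi)\psi$. Expressing $\pi_1$ and $\pi_2$ by creation and annihilation operators gives
\begin{equation}\label{eq-wk}
w_k(\delta)\leq C_k\,\delta^k\;,\qquad\limsup_{\delta\to0}\;\delta^{-2k}\,w_k(\delta)^2\;\leq\;C^k\,k!\;.
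\end{equation}

(i) Take $k=2$ and $z=\mu+\imath y$. By \eqref{eq-G2}, the remainder is $\Oo(\delta^4y^{-4})$ and the traces in \eqref{eq-term} are $\Oo(y^{-l})$. The expectation values in \eqref{eq-term} are smooth in $\delta$, vanish at $\delta=0$, and are even because $\psi$ is even. Hence $\Delta_b(g_z)=c(z)\,\delta^2+\Oo(\delta^4y^{-4})$. Letting $b\to0$ at fixed $y$ identifies $c(z)\,\delta^2$ as $b\,\Lambda(g_z)$.

(ii) Take $z=\mu+\delta\zeta$. Comparison with $\zeta=\imath$ gives $\|G\|_2^2\leq C\delta^{-1}(1+|\zeta-\imath|/\IM\zeta)^2$. So \eqref{eq-expand} with $k=1$ yields
$$
|\Phi_b(\zeta)|\;\leq\;C\Bigl(1+\frac1{\IM\zeta}\Bigr)\Bigl(1+\frac{|\zeta-\imath|}{\IM\zeta}\Bigr)^2\;.
$$
By Montel's theorem, it suffices to show that every locally uniform limit $\Phi$ of $\Phi_b$ along a sequence $b\to0$ vanishes. Fix $k$ and $\zeta=\imath x$, so that $y=x\delta$. Since $v_j=\imath\sum_nn_jH_n$, the term \eqref{eq-term} equals
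$$
\delta^l\sum_{j_1,\ldots,j_l}\Tt_B(Gv_{j_1}G\cdots v_{j_l}G)\,\langle\psi|\pi_{j_1}\cdots\pi_{j_l}|\psi\rangle\;+\;\Oo(\delta^{l+1}y^{-l})\;.
$$
This tends to zero by Lemma~\ref{lem-words}. By \eqref{eq-G2}, \eqref{eq-rem} and \eqref{eq-wk}, it follows that $|\Phi(\imath x)|\leq C^kk!\,x^{-2k}$ for all $k$. Choosing $k$ proportional to $x^2$ gives $|\Phi(\imath x)|\leq e^{-cx^2}$ for large $x$.

Now $\Psi(\zeta)=\Phi(\zeta+\imath)/(\zeta+\imath)^2$ is bounded on the closed upper half-plane. For each $a>0$, the function $e^{-\imath a\zeta}\Psi(\zeta)$ is of exponential type and is bounded on the real and the imaginary axis. Apply the Phragm\'en--Lindel\"of theorem in both quadrants and then in the half-plane. It gives $|\Psi(\zeta)|\leq e^{-a\IM\zeta}\sup_\RM|\Psi|$. As $a$ is arbitrary, $\Phi=0$.
\qed

\noindent{\bf Proof} of Theorem~\ref{theo-metal}. For $\eta\geq0$ define
$$
F_\eta(E)\;=\;\frac{\mu-E}2+\frac1\pi\int_\eta^\infty dy\;\bigl(1-y\,\IM g_{\mu+\imath y}(E)\bigr)\;.
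$$
Then $F_0(E)=(\mu-E)_+$, so the claim is $\Delta_b(F_0)=b\,\Mm(\mu)+o(b)$. For $\eta>0$, $F_\eta$ is holomorphic near $\RM$ and
$$
F_\eta''(E)\;=\;\frac2\pi\,\frac{\eta^3}{((E-\mu)^2+\eta^2)^2}\;.
$$
It was shown in the proof of Theorem~\ref{theo-limit} that $\mu$ is a Lebesgue point of $\Mm$. So Proposition~\ref{prop-Peano} gives $\Lambda(F_\eta)\to\Mm(\mu)$ as $\eta\to0$.

Fix $R>0$ and let $\eta=R\delta$, with $b$ so small that $\eta\leq1$. As $\Delta_b(F_1)=b\,\Lambda(F_1)+o(b)$, Lemma~\ref{lem-scales}(i) gives
$$
|\Delta_b(F_\eta)-b\,\Lambda(F_\eta)|\;\leq\;o(b)+C\int_\eta^1dy\;b^2y^{-3}\;\leq\;o(b)+C\,|b|\,R^{-2}\;.
$$
The remaining part is
$$
\Delta_b(F_0-F_\eta)\;=\;-\frac{|b|}\pi\int_0^Rdx\;x\,\IM\Phi_b(\imath x)\;.
$$
For every real $E$, the function $y\,\IM g_{\mu+\imath y}(E)$ is non-negative and increasing in $y$. Hence the integrand is bounded by $R\,\IM(\Tt_{B+b}+\Tt_B)(g_{\mu+\imath R\delta}(H))$. This stays bounded as $b\to0$, by \eqref{eq-G2} and Lemma~\ref{lem-scales}(ii). By that lemma and dominated convergence, $\Delta_b(F_0-F_\eta)=o(b)$. Altogether,
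$$
\limsup_{b\to0}\;\bigl|b^{-1}\Delta_b(F_0)-\Mm(\mu)\bigr|\;\leq\;CR^{-2}\;,
$$
with $C$ independent of $R$. Letting $R\to\infty$ completes the proof.
\qed

\section{Derivative of magnetization w.r.t.\ chemical potential}\label{sec-Streda}

Localized states can carry magnetic moments, and filling them changes the magnetization. The need to account for these moments in a mobility gap was recognized for edge currents in \cite{EGS,CMT}. A departure of a generalized St\v{r}eda response from the Chern number was recently seen numerically in \cite{LP}. In the present setting, the exact statement follows directly from \eqref{eq-sM}.

\begin{proposi}
Let $H$ be admissible and let \eqref{eq-loc} hold for an open interval $\Delta$. Then, as distributions on $\Delta$,
$$
\partial_\mu\Mm\;=\;-\imath\,\Tt\bigl(P_\mu[\nabla_1P_\mu,\nabla_2P_\mu]\bigr)\;+\;\mathfrak m\;,\qquad\mathfrak m(dE)=\int_{E'\in\RM}\frac{\sigma(dE,dE')}{E-E'}\;.
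$$
The signed measure $\mathfrak m$ is absolutely continuous w.r.t.\ $\Nn$, and hence vanishes in spectral gaps.
\end{proposi}

\proof For $E<E'$, the $\mu$-derivative of $\chi_{S_\mu}(E,E')\,(2\mu-E-E')(E'-E)^{-2}$ is
$$
\frac{2\,\chi_{S_\mu}(E,E')}{(E'-E)^2}\;-\;\frac{\delta_E+\delta_{E'}}{E'-E}\;,
$$
with $\delta_E$ the Dirac mass at $E$. Against a test function in $C_c^\infty(\Delta)$, both terms are $\sigma$-integrable by \eqref{eq-loc}. By the antisymmetry of $\sigma$, the second term yields $\mathfrak m$. The first is identified by
$$
\Tt\bigl(P_\mu[\nabla_1P_\mu,\nabla_2P_\mu]\bigr)\;=\;\int m_{1,2}\;\frac{\chi_\mu(E)-\chi_\mu(E')}{(E-E')^2}\;=\;2\imath\int_{S_\mu}\frac{\sigma(dE,dE')}{(E'-E)^2}\;.
$$
Absolute continuity follows from \eqref{eq-marginal}.
\qed

The term $\mathfrak m$ cannot be dropped. Choose at random one of the four tilings of $\ZM^2$ by $2\times2$ blocks that are translates of each other. Put unit nearest neighbor hoppings inside the blocks and none between them. Add on each block a constant potential $\omega$, independent and uniformly distributed in $[-\frac14,\frac14]$. The eigenvalues of a block are $\omega+2\cos\frac{B+2\pi l}4$, $l=0,\ldots,3$.

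All states are dynamically localized. The Chern term vanishes, because on each block it is a multiple of the trace of the matrix commutator $[P_\mu X_1P_\mu,P_\mu X_2P_\mu]$. For $B$ near $\frac\pi2$ and $\mu$ in the interior of the top band, however,
$$
\partial_\mu\,p(\infty,\mu,B)\;=\;\Tt_B(P_\mu)\;=\;\tfrac78+\tfrac\mu2-\cos\tfrac B4\;.
$$
Hence $\partial_\mu\Mm=\partial_B\Tt_B(P_\mu)=\frac14\sin\frac B4\neq0$. Theorems~4 and 7 of \cite{ST} thus require the additional term when the gap is only a mobility gap.

With $\omega=0$ in the same model, $p(\infty,\mu,\cdot)$ has a kink at $B=\frac\pi2$ for $\mu=2\cos\frac\pi8$. So \eqref{eq-main} cannot hold for every Fermi level. Whether it can fail at a level which is not an atom of $\Nn$ is left open. By Theorem~\ref{theo-Drude}, such a level would have a positive Drude weight.

\appendix

\section{Super-adiabatic frame without a gap}

The maps $\Dd$ and $\Jj$ are those of \eqref{eq-filters}, and $A=-\Jj\dot H$. No spectral hypothesis is made.

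\begin{theo}\label{theo-frame}
Let $H\in C^\infty([0,T],C^1_{\rm s})$ be self-adjoint, $N\in\NM$, $0<\eps\leq\delta^2\leq1$ and $\kappa=\eps/\delta^2$. There are smooth paths in $C^1_{\rm s}$ of unitaries $U$ and of self-adjoint elements $V,R$ such that
$$
U^*HU-\imath\eps\,U^*\dot U\;=\;H+\eps A+V+R\;.
$$
At each time, $V$ lies in the range of $\Dd$, and with $C$ independent of $\eps$ and $\delta$,
$$
\|V\|\leq C\delta\kappa\;,\qquad\|R\|\leq C\delta\kappa^{N+1}\;,\qquad\|U-\one\|+\delta\|\nabla U\|\leq C\kappa\;.
$$
If $H$ is periodic, then so is $U$. If all time derivatives of $H$ vanish at $t_0$, then $U(t_0)=\one$.
\end{theo}

\proof For a smooth path $Z$ and $k\geq0$, set
$$
|Z|_k\;=\;\max_{a\leq k}\;\sup_t\;\delta^a\bigl(\|\partial_t^aZ\|+\delta\,\|\nabla\partial_t^aZ\|\bigr)\;.
$$
The Leibniz rule gives $|ZZ'|_k\leq C_k|Z|_k|Z'|_k$. DuHamel's formula gives $|e^{\imath wH}|_k\leq C_k(1+\delta|w|)^{k+1}$. As $\hat\theta$ is a Schwartz function,
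\begin{equation}\label{eq-norms}
|\Dd Z|_k\leq C_k|Z|_k\;,\qquad|\Jj Z|_k\leq C_k\,\delta^{-1}|Z|_k\;,\qquad|\dot Z|_k\leq\delta^{-1}|Z|_{k+1}\;.
\end{equation}
In particular, $|\eps A|_k\leq C_k\delta\kappa$.

We construct $H_n=H+\eps A+V_n+R_n$ by induction, with $V_n$ in the range of $\Dd$ and, for all $k$,
$$
|V_n|_k\leq C_{n,k}\,\delta\kappa\;,\qquad|R_n|_k\leq C_{n,k}\,\delta\kappa^{n+1}\;.
$$
Start with $H_0=H$, $V_0=0$ and $R_0=-\eps A$. Given $H_n$, put
$$
S=\Jj R_n\;,\qquad U_n=e^{\imath S}\;,\qquad H_{n+1}=U_n^*H_nU_n-\imath\eps\,U_n^*\dot U_n\;,\qquad V_{n+1}=V_n+\Dd R_n\;.
$$
By \eqref{eq-norms}, $|S|_k\leq C\kappa^{n+1}$, and thus $|e^{\imath uS}-\one|_k\leq C\kappa^{n+1}$ for $|u|\leq1$. Let $Z=\imath[H,S]=\Dd R_n-R_n$ and $Z'=\eps A+V_n+R_n$. Since $U_n^*HU_n=H+\int_0^1du\,e^{-\imath uS}Ze^{\imath uS}$, the new remainder is
$$
R_{n+1}\;=\;\int_0^1du\,\bigl(e^{-\imath uS}Ze^{\imath uS}-Z\bigr)\;+\;\bigl(U_n^*Z'U_n-Z'\bigr)\;-\;\imath\eps\,U_n^*\dot U_n\;.
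$$
In the norm $|\cdot|_k$, the three terms are of order $\delta\kappa^{2n+2}$, $\delta\kappa^{n+2}$ and $\eps\delta^{-1}\kappa^{n+1}=\delta\kappa^{n+2}$. This closes the induction.

Now take $U=U_0\cdots U_{N-1}$, $V=V_N$ and $R=R_N$. The construction is local in time, so it preserves periodicity. If $\dot H$ vanishes to infinite order at $t_0$, then so do $A$ and, inductively, all $R_n$ and all $U_n-\one$.
\qed

\end{document}
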